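\documentclass[reqno]{amsart}
\usepackage{amssymb,mathrsfs}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\bC}{\mathbf C}
\newcommand{\bb}{\mathbf b}
\newcommand{\mS}{\mathbb S}
\newcommand{\mL}{\mathbb L}
\newcommand{\mB}{\mathbb B}
\newcommand{\sA}{\mathscr A}
\newcommand{\sI}{\mathscr I}
\newcommand{\sJ}{\mathscr J}
\newcommand{\sL}{\mathscr L}
\newcommand{\eps}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\dif}{\,\mathrm d}
\newcommand{\com}{\mathrm{com}}
\newcommand{\Prec}{\prec\!\!\!\prec}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\pn}[1]{[\![#1]\!]}

\begin{document}

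\title[Singular HJB equations via a growing damping]
{Singular HJB equations on the whole space via a growing damping}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Zhang, Zhu and Zhu on global
well-posedness of Hamilton--Jacobi--Bellman equations whose coefficients are
distributions of polynomial growth. A damping term that grows at infinity makes
the linear paracontrolled equation a contraction in a fixed polynomial weight.
The sup bound, the gradient bound and uniqueness then follow from the classical
maximum principle. The same proof treats subquadratic and quadratic Hamiltonians
in every dimension.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We study the Hamilton--Jacobi--Bellman (HJB) equation
\begin{equation}\label{HJB}
\sL u:=(\p_t-\Delta)u=b\cdot\nabla u+H(t,x,u,\nabla u)+f,\qquad u(0)=\varphi,
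\end{equation}
on $[0,T]\times\R^d$. The Hamiltonian $H$ grows at most quadratically in the
gradient, and
\[
b,f\in L^\infty_T\bC^{-\alpha}(\rho_\kappa),\qquad
\alpha\in(\tfrac12,\tfrac23),\quad\kappa>0.
\]
Here $\bC^{-\alpha}(\rho_\kappa)$ is the H\"older--Besov space with weight
$\rho_\kappa(x):=\jb x^{-\kappa}$, and $\jb x:=(1+|x|^2)^{1/2}$.

Such equations describe the optimal control of a diffusion with distributional
drift. For $d=1$ and $H=(\p_xu)^2$, equation \eqref{HJB} is also what remains of
the KPZ equation after its most singular stochastic terms are subtracted
\cite{Hai13,GP17,PR19}.

There are two obstacles. First, $\nabla u$ has regularity $1-\alpha<\alpha$, so
$b\cdot\nabla u$ is not a classical product. Paracontrolled calculus
\cite{GIP15,CC18} resolves this. Second, each multiplication by $b$ costs a power
of the weight, so the usual fixed point argument does not close. The
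time-dependent exponential weights of Hairer and Labb\'e \cite{HL18} absorb this
loss for linear equations. Perkowski and Rosati \cite{PR19} reached the KPZ
equation on $\R$ from there by the Cole--Hopf transform, which is not available
for general $H$.

Zhang, Zhu and Zhu \cite{ZZZ} proved that \eqref{HJB} is globally well posed in
polynomial weights if $H$ is subquadratic, or if $H$ is quadratic and $d=1$. They
solve the linear equation by localizing it to large balls, split the drift into
high and low frequencies, and remove the high part by Zvonkin's transformation.
They estimate the transformed equation by means of an auxiliary SDE, $L^p$ theory
and, in the quadratic case, a one-dimensional energy estimate. For uniqueness they
repeat the paracontrolled estimates in exponential weights.

More recently, Becherer, Perkowski, Sun and Villanueva Mariz \cite{BPSV} treated
the unweighted problem in all dimensions. They obtain sup bounds from singular
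control problems or backward SDEs, and Lipschitz bounds by doubling the variables
in a viscosity formulation of the transformed equation. They do not treat weights.
For comparison arguments in the periodic generalised KPZ equation, see
\cite{SS26}.

The purpose of this paper is to derive the full weighted theorem from one linear
estimate and the maximum principle.

\subsection{Main results}

Throughout we fix $d\geq1$, $T>0$, $\alpha\in(\frac12,\frac23)$, and
$\kappa,\delta>0$ with
\begin{equation}\label{delta}
\frac{6\kappa}{2-3\alpha}<\delta<1 .
\end{equation}
We make the following assumption on the Hamiltonian.

\medskip\noindent
\textbf{(H)} The function $H(t,x,u,Q)$ is Borel, and locally Lipschitz in $(u,Q)$.
There are $c>0$, $\zeta\in[0,2)$ and $\beta\in(0,\frac13]$ such that, for
$|x-y|\leq1$,
\begin{gather}
|H(t,x,u,Q)|\leq c\big(\jb x^\delta+|Q|^2\big),\label{H1}\\
|\p_uH(t,x,u,Q)|+|\p_QH(t,x,u,Q)|\leq c\big(\jb x^\delta+|u|+|Q|\big),\label{H2}\\
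|H(t,x,u,Q)-H(t,y,u,Q)|
\leq c\big(\jb x^\delta+|Q|^\zeta+|x-y|^\beta(|u|^2+|Q|^2)\big).\label{H3}
\end{gather}
We set
\[
p:=\Big(1+\frac1\beta\Big)\vee\frac1{2-\zeta},\qquad \eta_0:=(2p+1)\delta .
\]
The function spaces, the set $\mB^\alpha_T(\rho_\kappa)$ of renormalized pairs,
and paracontrolled solutions are defined in Section~\ref{sec:pre}.

\begin{theorem}\label{main}
Assume \eqref{delta} and \textup{\textbf{(H)}}. Let
$(b,f)\in\mB^\alpha_T(\rho_\kappa)$, and let $\varphi\in\bC^\gamma(\rho_\delta)$
for some $\gamma>1+\alpha$.

\textup{\textbf{(Existence)}} Equation \eqref{HJB} has a paracontrolled solution
$(u,u^\sharp)$ with
\begin{gather*}
u\in\mS^{2-\alpha}_T(\rho_{\eta_0})\cap\mL^\infty_T(\rho_\delta),\qquad
\nabla u\in\mL^\infty_T(\rho_{p\delta}),\\
u^\sharp-P_\cdot\varphi\in\mS^{3-2\alpha}_T(\rho_{\eta_0}),\qquad
u^\sharp\in\mL^\infty_T(\rho_{\delta+\kappa}).
\end{gather*}

\textup{\textbf{(Uniqueness)}} At most one paracontrolled solution satisfies
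$|u|+|\nabla u|\lesssim\jb x^\eta$ for some $\eta<1$.
\end{theorem}

The main theorem of \cite{ZZZ} is Theorem 5.1 there, of which their Theorem 1.1 is
the case $H=H(Q)$. We use the numbering of the arXiv version of July 2020. It is
contained in the following corollary.

\begin{corollary}\label{cor}
Let $\bar\alpha:=\alpha+\kappa^{1/4}<\frac23$ and
$\delta:=2(\frac9{2-3\alpha}+1)\kappa$. Suppose that $H$ satisfies \eqref{H1},
\eqref{H2} and one of the following conditions.

\textup{(i)} For some $\zeta\in[0,2)$ one has $|H|\leq c(\jb x^\delta+|Q|^\zeta)$,
and
\[
\eta>\tfrac{2\zeta\delta}{2-\zeta}\vee(2\kappa^{1/4}+2\delta).
\]

\textup{(ii)} For some $\beta\in(0,1-\bar\alpha]$ and all $|x-y|\leq1$, the left
side of \eqref{H3} is at most $c|x-y|^\beta(\jb x^\delta+|u|^2+|Q|^2)$, and
\[
\eta>\tfrac{4(1+2\beta)\delta}{\beta}\vee(2\kappa^{1/4}+4\delta).
\]
Then for $(b,f)\in\mB^\alpha_T(\rho_\kappa)$ and
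$\varphi\in\bC^\gamma(\rho_{(\gamma-1-\alpha)\delta})$ with $1+\alpha<\gamma<2$,
there is a paracontrolled solution with
\[
u\in\mS^{2-\bar\alpha}_T(\rho_\eta)\cap\mL^\infty_T(\rho_{2\delta}),\quad
u^\sharp-P_\cdot\varphi\in\mS^{3-2\bar\alpha}_T(\rho_{2\eta}),\quad
u^\sharp\in\mL^\infty_T(\rho_{2\delta+\kappa}).
\]
If $\eta<1$, it is the only paracontrolled solution with
$u\in\mS^{2-\bar\alpha}_T(\rho_\eta)$.
\end{corollary}

\begin{remark}
In \cite{ZZZ}, case (ii) requires $d=1$, and uniqueness requires
$\eta<\frac{1-\alpha}2$. The regularity $3-2\bar\alpha$ is stated there for
$u^\sharp$ itself. Since $u^\sharp(0)=\varphi$, that form can hold only if
$\varphi\in\bC^{3-2\bar\alpha}(\rho_{2\eta})$. For such $\varphi$ it follows from
the corollary and \eqref{Sch} below.
\end{remark}

\begin{remark}
The stochastic estimates in \cite[Section 6]{ZZZ} reduce the KPZ equation on $\R$
to \eqref{HJB} with $H=Q^2$, with $\alpha$ arbitrarily close to $\frac12$ and
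$\kappa$ arbitrarily small. Together with those estimates, which we do not
revisit, Theorem~\ref{main} with $p=4$ gives \cite[Theorem 1.2]{ZZZ}.
\end{remark}

\subsection{Sketch of the proof and structure of the paper}

Near a point $x$ the drift has size $\jb x^\kappa$, while the resolvent
$(\sL+\lambda)^{-1}$ gains a power of $\lambda$. We therefore let $\lambda$ be a
large multiple of $\jb x^\delta$. The gain then pays for the loss of weight at
every point, and the linear equation for $\sL+\lambda-b\cdot\nabla$ is a
contraction in any fixed polynomial weight. This is Theorem~\ref{lin} in
Section~\ref{sec:lin}, and we use it three times.

\begin{enumerate}
\item With the trivial weight, it gives a map $\Phi$ uniformly close to the
identity such that $(\sL-b\cdot\nabla)\Phi$ is a function of size $\jb x^\delta$.
Functions of $\Phi$ are then barriers on all of $\R^d$. In Section~\ref{sec:apriori}
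one barrier bounds $u$ and a second bounds $\nabla u$, uniformly over regular
approximations of $(b,f)$.
\item It turns these two bounds into paracontrolled bounds, which gives existence
(Section~\ref{sec:ex}).
\item It approximates the difference of two paracontrolled solutions by classical
functions. A third barrier then gives uniqueness (Section~\ref{sec:un}).
\end{enumerate}
The only outside results needed are the standard heat and paraproduct estimates
stated in Section~\ref{sec:pre}. No lemma of \cite{ZZZ} or \cite{BPSV} is used.

Several of the ideas have earlier sources. The map $\Phi$ is Zvonkin's
transformation \cite{Zvo74} in the resolvent form of \cite{FGP10}; it was brought
to \eqref{HJB} in \cite{ZZZ}. The growing damping is a time-independent
counterpart of the weights of \cite{HL18}. Splitting frequencies at a level that
depends on the position goes back to \cite{GH19}. The gradient bound uses the
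method of Ishii and Lions \cite{IL90} (see also \cite{PP13}) with the reflection
of \cite{LR86}. Combining that method with Zvonkin's transformation, and using
functions of $\Phi$ as test functions, was done for the unweighted equation in
\cite{BPSV}. Here the bound must in addition be local, and polynomial in the size
of $u$. What this paper adds is Theorem~\ref{lin} and the reduction of the whole
weighted problem, including uniqueness, to it.

\subsection{Conventions and notations}

We write $A\lesssim B$ if $A\leq CB$, where $C$ may change from line to line, and
$A\asymp B$ if also $B\lesssim A$. The closed ball of radius $r$ about $z$ is
$B_r(z)$, and matrices carry the operator norm. The heat semigroup is
$P_t=e^{t\Delta}$, and $\sI F(t):=\int_0^tP_{t-s}F(s)\dif s$. We fix smooth
probability densities $\varrho_n$ on $\R^d$ supported in $B_{1/n}(0)$. Finally,
\[
a:=\tfrac23-\alpha\in(0,\tfrac16),\qquad \kappa':=a\delta/2 .
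\]
The first inequality in \eqref{delta} says that $\kappa'>\kappa$.

\section{Preliminaries}\label{sec:pre}

\subsection{Weighted Besov spaces and the heat semigroup}

Let $(\Delta_j)_{j\geq-1}$ be the Littlewood--Paley blocks. For a positive
multiple $\rho$ of some $\rho_\nu$, $\nu\in\R$, put
\[
\|F\|_{\bC^s(\rho)}:=\sup_j2^{js}\|\rho\Delta_jF\|_{L^\infty},\qquad
\|g\|_{\mL^\infty_T(\rho)}:=\sup_{t\leq T}\|\rho g(t)\|_{L^\infty}.
\]
The space $L^\infty_T\bC^s(\rho)$ has the norm
$\|F\|_{s,\rho}:=\sup_{t\leq T}\|F(t)\|_{\bC^s(\rho)}$. For $r\in(0,2)$, the space
$\mS^r_T(\rho)$ has the norm
\[
\|w\|_{\mS^r_T(\rho)}:=\|w\|_{r,\rho}
+\sup_{s\neq t}\frac{\|\rho(w(t)-w(s))\|_{L^\infty}}{|t-s|^{r/2}} .
\]
For $r\in(1,2)$, let $|w|_{r;z}$ be the usual parabolic H\"older norm of order $r$
on $[0,T]\times B_1(z)$. The identification of Besov and H\"older norms
\cite[Chapter 6]{Tri06} and interpolation give
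\begin{equation}\label{loc}
\|w\|_{\mS^r_T(\rho)}\asymp\sup_z\rho(z)|w|_{r;z},\qquad
\|\nabla w\|_{\mS^{r-1}_T(\rho)}\lesssim\|w\|_{\mS^r_T(\rho)} .
\end{equation}

From now on a \emph{weight} is a positive multiple of $\rho_\nu$ with $\nu\geq0$.
By homogeneity, the constants in this section do not depend on the multiple. We
use the Schauder estimates \cite{GIP15,GH19}: for $s\in\R$ and $r\in(0,2)$,
\begin{equation}\label{Sch}
\begin{gathered}
\|\sI F\|_{s+2,\rho}\lesssim\|F\|_{s,\rho},\qquad
\|\sI F\|_{\mS^r_T(\rho)}\lesssim\|F\|_{r-2,\rho},\\
\|P_\cdot\varphi\|_{\mS^r_T(\rho)}\lesssim\|\varphi\|_{\bC^r(\rho)} .
\end{gathered}
\end{equation}
We also use the interior estimate for the heat equation. If $w$ is continuous,
$w(0)=0$, $r\in(1,2)$ and $\ell\in(0,1]$, then
\begin{equation}\label{int}
|w|_{r;z}\lesssim\ell^{-r}\|w\|_{L^\infty([0,T]\times B_2(z))}
+\ell^{2-r}\|\sL w\|_{L^\infty([0,T]\times B_2(z))}.
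\end{equation}
This is the usual interior bound \cite[Chapters II and IV]{LSU68} on cylinders of
radius $\ell$, applied after extending $w$ by zero to $t<0$.

We call $w$ \emph{classical} if $w$, $\nabla w$ and $\nabla^2w$ are jointly
continuous and $w(\cdot,x)$ is Lipschitz for every $x$. If $\varphi\in C_c^\infty$
and $g\in L^\infty_T\bC^{1/3}(\rho)$, then $w=P_\cdot\varphi+\sI g$ is classical by
\eqref{Sch} and interpolation, and $\sL w=g$ holds for every $x$ and almost every
$t$. Differential inequalities for classical functions are meant in this sense.

\subsection{Paracontrolled calculus}

Let $S_j:=\sum_{i<j}\Delta_i$. The paraproducts and the resonant product are
\[
g\prec h=h\succ g:=\sum_jS_{j-1}g\,\Delta_jh,\qquad
g\circ h:=\sum_{|i-j|\leq1}\Delta_ig\,\Delta_jh .
\]
Fix a smooth probability density $\vartheta$ supported in $[-1,1]$. The modified
paraproduct $g\Prec h$ is obtained by replacing $g(t)$, in the $j$-th term of
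$g\prec h$, with $\int4^j\vartheta(4^j(t-s))\,g((s\wedge T)\vee0)\dif s$.

The next lemma collects the estimates of \cite{GIP15} in the weighted form of
\cite[Lemmas 2.14, 2.16, 2.17]{GH19}. Their proofs use only boundedness in time of
the distributions. The bound for $\Prec$ in \eqref{P2} is proved like the one for
$\prec$, because the time mollification is an average.

\begin{lemma}\label{para}
For weights $\rho,\rho',\rho''$ and $s,s',s''\in\R$,
\begin{align}
\|g\prec h\|_{s',\rho\rho'}&\lesssim\|g\|_{\mL^\infty_T(\rho)}\|h\|_{s',\rho'},
\label{P1}\\
\|g\prec h\|_{s+s',\rho\rho'}+\|g\Prec h\|_{s+s',\rho\rho'}
&\lesssim\|g\|_{s,\rho}\|h\|_{s',\rho'}\quad\text{if }s<0,\label{P2}\\
\|g\circ h\|_{s+s',\rho\rho'}
&\lesssim\|g\|_{s,\rho}\|h\|_{s',\rho'}\quad\text{if }s+s'>0.\label{P3}
\end{align}
If $s\in(0,1)$ and $[\sL,g\Prec]h:=\sL(g\Prec h)-g\Prec\sL h$, then
\begin{equation}\label{P4}
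\|g\Prec h-g\prec h\|_{s+s',\rho\rho'}+\|[\sL,g\Prec]h\|_{s+s'-2,\rho\rho'}
\lesssim\|g\|_{\mS^s_T(\rho)}\|h\|_{s',\rho'} .
\end{equation}
If $s\in(0,1)$ and $s'+s''<0<s+s'+s''$, then
$\com(g,h,k):=(g\prec h)\circ k-g\,(h\circ k)$ extends to a trilinear map with
\begin{equation}\label{P5}
\|\com(g,h,k)\|_{s+s'+s'',\rho\rho'\rho''}
\lesssim\|g\|_{s,\rho}\|h\|_{s',\rho'}\|k\|_{s'',\rho''}.
\end{equation}
\end{lemma}

\subsection{Renormalized pairs and paracontrolled solutions}

\begin{definition}
A pair $(b,f)$ belongs to $\mB^\alpha_T(\rho_\kappa)$ if it comes with functions
$b_n,f_n$, all of whose spatial derivatives lie in $\mL^\infty_T(\rho_\kappa)$,
such that $(b_n,f_n)\to(b,f)$ in $L^\infty_T\bC^{-\alpha}(\rho_\kappa)$ and both
$b_n\circ\nabla\sI b_n$ and $b_n\circ\nabla\sI f_n$ converge in
$L^\infty_T\bC^{1-2\alpha}(\rho_{2\kappa})$. The two limits are denoted by
$b\circ\nabla\sI b$ and $b\circ\nabla\sI f$.
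\end{definition}

Here $b\circ\nabla g=\sum_jb^j\circ\p_jg$. The definition in \cite{ZZZ} has further
requirements on the resolvents with constant parameter, which we do not need. We
write $\bb:=(b,f,b\circ\nabla\sI b,b\circ\nabla\sI f)$ and
\[
\|\bb\|:=\|b\|_{-\alpha,\rho_{\kappa'}}+\|f\|_{-\alpha,\rho_{\kappa'}}
+\|b\circ\nabla\sI b\|_{1-2\alpha,\rho_{2\kappa'}}
+\|b\circ\nabla\sI f\|_{1-2\alpha,\rho_{2\kappa'}} .
\]
We call $(b,f)$ \emph{regular} if it has compact support and all its spatial
derivatives are bounded. Since $\kappa'>\kappa$, smooth cutoffs of a fixed pair
$(b_n,f_n)$ converge to it in $L^\infty_T\bC^1(\rho_{\kappa'})$. The resonant
products are continuous in that norm by \eqref{Sch} and \eqref{P3}. So we may and
do assume that
\begin{equation}\label{app}
(b_n,f_n)\text{ is regular}\qquad\text{and}\qquad\|\bb_n-\bb\|\to0 .
\end{equation}

A pair $(u,u^\sharp)$ is \emph{admissible} if $u\in\mS^{4/3}_T(\rho)$ and
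$u^\sharp\in L^\infty_T\bC^\gamma(\rho)$ for some weight $\rho$ and some
$\gamma>1+\alpha$. For such a pair we define, with the obvious contractions of
indices,
\begin{equation}\label{res}
\begin{split}
b\circ\nabla u:={}&b\circ(\nabla^2u\prec\sI b)+\com(\nabla u,\nabla\sI b,b)
+(b\circ\nabla\sI b)\cdot\nabla u\\
&+b\circ\nabla\sI f
+b\circ\nabla\big(u^\sharp+\nabla u\Prec\sI b-\nabla u\prec\sI b\big),
\end{split}
\end{equation}
and $b\cdot\nabla u:=\nabla u\prec b+\nabla u\succ b+b\circ\nabla u$. The proof of
Theorem~\ref{lin} shows that every term is well defined. If $(b,f)$ is regular and
\begin{equation}\label{ans}
u=\nabla u\Prec\sI b+\sI f+u^\sharp ,
\end{equation}
then $b\cdot\nabla u$ is the ordinary product, by the Leibniz rule.

\begin{definition}
A \emph{paracontrolled solution} of \eqref{HJB} is an admissible pair that
satisfies \eqref{ans}, and satisfies \eqref{HJB} in the sense of distributions.
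\end{definition}

Put $R(h):=\sL(h\Prec\sI b)-h\prec b=[\sL,h\Prec]\sI b+h\Prec b-h\prec b$. By
\eqref{P4} and \eqref{Sch}, for $s\in(0,1)$,
\begin{equation}\label{R}
h\Prec\sI b=\sI(h\prec b)+\sI R(h),\qquad
\|R(h)\|_{s-\alpha,\rho\rho'}\lesssim\|h\|_{\mS^s_T(\rho)}\|b\|_{-\alpha,\rho'} .
\end{equation}
Given \eqref{ans}, equation \eqref{HJB} is therefore equivalent to
\begin{equation}\label{sharp}
\sL u^\sharp=\nabla u\succ b+b\circ\nabla u-R(\nabla u)+H(t,x,u,\nabla u),
\qquad u^\sharp(0)=\varphi .
\end{equation}
Equations \eqref{res}, \eqref{ans} and \eqref{sharp} are those of
\cite[Section 5]{ZZZ}. The solutions considered there are admissible, because
$2-\bar\alpha>\frac43$ and $3-2\bar\alpha>1+\alpha$.

\section{The linear equation with a growing damping}\label{sec:lin}

For a parameter $\eps\in(0,1]$ let
\[
\mu(x):=\eps^{-1/a}\jb x^{\delta/2}\geq1,\qquad\lambda:=\mu^2,
\qquad\text{so that}\quad\mu^{-a}=\eps\rho_{\kappa'} .
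\]
In Sections \ref{sec:res} and \ref{sec:fp} no constant depends on $\eps$.

\subsection{Resolvent estimates}\label{sec:res}

Let $g$ be a function of polynomial growth. Since $\lambda$ is smooth and
nonnegative, the problem $(\sL+\lambda)w=g$, $w(0)=0$ has exactly one continuous
solution of polynomial growth. With $W$ a Brownian motion and $X=x+\sqrt2W$, it is
\begin{equation}\label{FK}
\sJ g(t,x):=\mathbb E\int_0^tg(t-s,X_s)\,e^{-\int_0^s\lambda(X_\tau)\dif\tau}\dif s .
\end{equation}
For $F\in L^\infty_T\bC^s(\rho)$ with $s\in(-1,0)$, the unique solution with right
side $F$ is
\begin{equation}\label{JF}
\sJ F:=\sI F-\sJ(\lambda\sI F).
\end{equation}

\begin{lemma}\label{J}
For a weight $\rho$, $r\in(1,2)$ and $s\in(-1,0)$,
\begin{align}
\|\sJ g\|_{\mS^r_T(\rho\mu^{2-r})}&\lesssim\|g\|_{\mL^\infty_T(\rho)},\label{J1}\\
\|\sJ F\|_{\mS^r_T(\rho\mu^{2+s-r})}&\lesssim\|F\|_{s,\rho}
\quad\text{if }r<2+s,\label{J2}\\
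\|\sJ F-\sI F\|_{\mS^r_T(\rho\mu^{2+s-r})}&\lesssim\|F\|_{s,\rho}
\quad\text{if }r>2+s.\label{J3}
\end{align}
\end{lemma}

\begin{proof}
Normalize the right sides to be $1$. Since
$\int_0^t\lambda(X_s)e^{-\int_0^s\lambda(X_\tau)\dif\tau}\dif s\leq1$, formula
\eqref{FK} gives
\[
|\sJ g(t,x)|\leq\mathbb E\sup_{s\leq T}(\rho\lambda)^{-1}(X_s)
\lesssim(\rho\lambda)^{-1}(x).
\]
Hence $|\sL\sJ g|=|g-\lambda\sJ g|\lesssim\rho^{-1}$. Now \eqref{int} with
$\ell=1/\mu(z)$ and \eqref{loc} give \eqref{J1}.

For the other two bounds fix $z$, put $m:=\mu(z)$, and split $F=F_\leq+F_>$ with
$F_\leq:=\sum_{2^j\leq m}\Delta_jF$. Summing blocks and using \eqref{Sch},
\[
\|F_\leq\|_{\mL^\infty_T(\rho)}\lesssim m^{-s},\qquad
\|\sI F_>\|_{\mL^\infty_T(\rho)}\lesssim m^{-2-s}.
\]
Let $V:=\sJ F_\leq-\sJ(\lambda\sI F_>)$. Applying \eqref{J1} with the weights
$\rho$ and $\rho/\lambda$, we get $\rho(z)|V|_{r;z}\lesssim m^{r-2-s}$. By
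\eqref{JF},
\[
\sJ F=V+\sI F_>,\qquad \sJ F-\sI F=V-\sI F_\leq .
\]
If $r<2+s$ then $\|F_>\|_{r-2,\rho}\lesssim m^{r-2-s}$. If $r>2+s$ then
$\|F_\leq\|_{r-2,\rho}\lesssim m^{r-2-s}$. So \eqref{J2} and \eqref{J3} follow from
\eqref{Sch} and \eqref{loc}.
\end{proof}

\subsection{Well-posedness in a fixed weight}\label{sec:fp}

Given $\rho=\rho_\nu$ with $\nu\geq0$, and $\gamma\in(1+\alpha,\frac53]$, let
\[
\pn{u,u^\sharp}:=\|u\|_{\mS^{4/3}_T(\rho)}+\|u^\sharp\|_{\gamma,\rho\mu^{-1/3}} .
\]

\begin{theorem}\label{lin}
Let $K\geq1$. There are $\eps_0,C>0$, depending only on
$d,T,\alpha,\delta,\nu,\gamma,K$, with the following property. If
$\eps\leq\eps_0$, $\|\bb\|\leq K$ and $w\in\mS^\gamma_T(\rho)$, then exactly one
pair with $\pn{u,u^\sharp}<\infty$ satisfies \eqref{ans} and
\begin{equation}\label{fp}
u=w+\sJ(b\cdot\nabla u+f).
\end{equation}
This pair depends continuously on $(\bb,w)$, and
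$\pn{u,u^\sharp}\leq C(\|w\|_{\mS^\gamma_T(\rho)}+\eps)$.
\end{theorem}

\begin{proof}
Take any pair with $N:=\pn{u,u^\sharp}+1<\infty$, and write
$b\cdot\nabla u+f=F+G$ with
\[
F:=\nabla u\prec b+f,\qquad G:=\nabla u\succ b+b\circ\nabla u .
\]
In the weight $\mu^{-a}$, the norms of $b$ and $f$ in $\bC^{-\alpha}$ and of
$\sI b$ in $\bC^{2-\alpha}$ are $O(\eps)$. In the weight $\mu^{-2a}$, the norms of
$b\circ\nabla\sI b$ and $b\circ\nabla\sI f$ in $\bC^{1-2\alpha}$ are $O(\eps^2)$.
Moreover $\|\nabla u\|_{\mS^{1/3}_T(\rho)}\lesssim N$. By Lemma~\ref{para} and
\eqref{R},
\begin{equation}\label{F}
\|F\|_{-\alpha,\rho\mu^{-a}}+\|\nabla u\succ b\|_{1/3-\alpha,\rho\mu^{-a}}
+\|R(\nabla u)\|_{1/3-\alpha,\rho\mu^{-a}}\lesssim\eps N .
\end{equation}

We turn to \eqref{res}, noting that $\frac43-2\alpha>0$. The first two terms lie in
$\bC^{4/3-2\alpha}$, by \eqref{P2}, \eqref{P3} and \eqref{P5}. The next two lie in
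$\bC^{1-2\alpha}$, by \eqref{P1}--\eqref{P3}. All four have norm $O(\eps^2N)$ in
the weight $\rho\mu^{-2a}$. By \eqref{P4}, the bracket in the last term has norm
$O(N)$ in $\bC^\gamma(\rho\mu^{-1/3})$. Since $\gamma-1>\alpha$, estimate
\eqref{P3} applies to that term. As $a<\frac13$ and $1-2\alpha>\frac13-\alpha$, we
obtain
\begin{equation}\label{G}
\|b\circ\nabla u\|_{1-2\alpha,\rho\mu^{-1/3-a}}
+\|G\|_{1/3-\alpha,\rho\mu^{-1/3-a}}\lesssim\eps N .
\end{equation}

Define $\Gamma(u,u^\sharp):=(v,v^\sharp)$ by $v:=w+\sJ F+\sJ G$ and
$v^\sharp:=v-\nabla u\Prec\sI b-\sI f$. The fixed points of $\Gamma$ are exactly
the solutions of \eqref{ans} and \eqref{fp}. By \eqref{R},
\[
v^\sharp=w+(\sJ F-\sI F)+\sJ G-\sI R(\nabla u).
\]
We apply Lemma~\ref{J} with $r=\frac43$ and $r=\frac53$. The exponents $2+s-r$ are,
respectively, $a$ and $a-\frac13$ for $F$, and $\frac13+a$ and $a$ for $G$. Hence
\eqref{F} and \eqref{G} give
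\begin{gather*}
\|\sJ F\|_{\mS^{4/3}_T(\rho)}+\|\sJ G\|_{\mS^{4/3}_T(\rho)}\lesssim\eps N,\\
\|\sJ F-\sI F\|_{5/3,\rho\mu^{-1/3}}+\|\sJ G\|_{5/3,\rho\mu^{-1/3}}\lesssim\eps N .
\end{gather*}
The term $\sI R(\nabla u)$ obeys the second bound too, by \eqref{Sch} and
\eqref{F}. Thus
\[
\pn{v,v^\sharp}\lesssim\|w\|_{\mS^\gamma_T(\rho)}+\eps\big(\pn{u,u^\sharp}+1\big).
\]

The map $\Gamma$ is affine. Its linear part is obtained by dropping $w$, $f$ and
$b\circ\nabla\sI f$, and the same estimates show that it has norm $O(\eps)$. For
small $\eps$, $\Gamma$ is therefore a contraction, uniformly in $(\bb,w)$. It is
continuous in $(\bb,w)$, since each term above is a bounded multilinear
expression. The contraction principle with parameters finishes the proof.
\end{proof}

\subsection{Zvonkin's map}

For a regular pair $(b,f)$ we write $\sA:=\sL-b\cdot\nabla$.

\begin{corollary}\label{Zv}
Let $(b,f)$ be regular with $\|\bb\|\leq K$. There are classical functions $\chi$
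and $\Phi$, with values in $\R$ and $\R^d$, such that $\chi(0)=0$, $\Phi(0,x)=x$
and
\begin{gather}
|\chi|+|\nabla\chi|+|\Phi-x|+|\nabla\Phi-\mathbb I|\leq\tfrac14,\label{Z1}\\
|\nabla\Phi(t,x)-\nabla\Phi(t,y)|\leq\tfrac14|x-y|^{1/3},\label{Z2}\\
|\sA\chi-f|+|\sA\Phi|\leq C\jb x^\delta,\label{Z3}
\end{gather}
where $C$ depends only on $d,T,\alpha,\delta,K$.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{lin}, with $\nu=0$, $\gamma=\frac53$ and $w=0$, to the pairs
$(b,f)$ and $(b,b^i)$, $1\leq i\leq d$. The solutions $\chi$ and $\chi^i$ have norm
$O(\eps)$ in $\mS^{4/3}_T(1)$, and
\[
\sA\chi=f-\lambda\chi,\qquad\sA\chi^i=b^i-\lambda\chi^i .
\]
They are classical, because $\sL\chi$ and $\sL\chi^i$ lie in
$L^\infty_T\bC^{1/3}(\rho_\delta)$. Put $\Phi^i:=x^i+\chi^i$, so that
$\sA\Phi^i=-\lambda\chi^i$, and fix $\eps$ small enough.
\end{proof}

By \eqref{Z1},
\begin{equation}\label{Z4}
\tfrac34|x-y|\leq|\Phi(t,x)-\Phi(t,y)|\leq\tfrac54|x-y|,\qquad
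\tfrac34\jb x\leq\jb{\Phi(t,x)}\leq\tfrac54\jb x .
\end{equation}
For smooth $q(t,y)$ the chain rule reads
\begin{equation}\label{chain}
\sA[q(t,\Phi)]=\p_tq+\nabla q\cdot\sA\Phi-\sum_k\nabla^2q[\p_k\Phi,\p_k\Phi].
\end{equation}
The drift enters the right side only through $\sA\Phi$.

\section{HJB equations with regular coefficients}\label{sec:apriori}

\begin{theorem}\label{apriori}
Let $(b,f)$ be regular with $\|\bb\|\leq K$, let $H$ satisfy \textup{\textbf{(H)}},
and let $|\varphi|+|\nabla\varphi|\leq K\jb x^\delta$. Then every bounded classical
solution of \eqref{HJB} satisfies
\[
|u(t,x)|\leq C\jb x^\delta,\qquad|\nabla u(t,x)|\leq C\jb x^{p\delta},
\]
where $C$ depends only on $d,T,\alpha,\delta,c,\zeta,\beta,K$.
\end{theorem}

All constants in this section depend only on these parameters. We take $\chi$ and
$\Phi$ from Corollary~\ref{Zv} and put $v:=u-\chi$. Then $v(0)=\varphi$ and
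\begin{equation}\label{v}
|\sA v-H(t,x,u,\nabla u)|\leq C\jb x^\delta .
\end{equation}

\subsection{Maximum principle and the sup bound}

The coefficients are only measurable in time, so we use the maximum principle in
the following form.

\begin{lemma}\label{MP}
Let $D_k$ be constant vector fields on $\R^m$, let $B$ be a bounded vector field,
and let $\widehat\sA:=\p_t-\sum_kD_k^2-B(t,\xi)\cdot\nabla$. Suppose that $\Psi$ is
classical near $(t_0,\xi_0)\in(0,T]\times\R^m$ and has a local maximum there. If
$\widehat\sA\Psi(t,\xi_0)\leq E(t)$ for almost every $t$ near $t_0$, with $E$
continuous, then $E(t_0)\geq0$.
\end{lemma}

\begin{proof}
As $t\uparrow t_0$ we have $\nabla\Psi(t,\xi_0)\to0$ and
$\limsup D_k^2\Psi(t,\xi_0)\leq0$. So $\p_t\Psi(t,\xi_0)\leq E(t_0)+o(1)$ for
almost every $t$. If $E(t_0)<0$, then $\Psi(t,\xi_0)>\Psi(t_0,\xi_0)$ for $t$
slightly below $t_0$, a contradiction.
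\end{proof}

\begin{proof}[Proof of the first bound in Theorem~\ref{apriori}]
By \eqref{v} and \eqref{H1}, $|\sA v|\leq C_1(\jb x^\delta+|\nabla u|^2)$. Fix
$A:=K\vee21C_1$. For $N\geq1$ let
\[
\psi:=A(1+t)\theta^\delta,\qquad\theta:=(N^2+|\Phi|^2)^{1/2}\geq N\vee\tfrac34\jb x .
\]
By \eqref{chain}, \eqref{Z1} and \eqref{Z3},
\[
|\nabla\psi|\leq CA\theta^{\delta-1},\qquad
\sA\psi\geq A\theta^\delta-CA\theta^{\delta-1}\jb x^\delta
\geq A\theta^\delta(1-CN^{\delta-1}).
\]
Since $\delta<1$, we can fix $N$ so that $|\nabla\psi|\leq1$ and
$\sA\psi\geq\frac A4\jb x^\delta$.

Suppose that $v-\psi$ is positive somewhere. It is nonpositive at $t=0$ and tends
to $-\infty$ as $|x|\to\infty$, so it has a maximum at a point $(t_0,x_0)$ with
$t_0>0$. There $|\nabla u|=|\nabla\psi+\nabla\chi|\leq2$. Lemma~\ref{MP} gives
$0\leq(5C_1-\frac A4)\jb{x_0}^\delta$, which is false. Hence $v\leq\psi$, and in
the same way $-v\leq\psi$.
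\end{proof}

\subsection{The gradient bound}

\begin{proof}[Proof of the second bound in Theorem~\ref{apriori}]
Fix $z\in\R^d$. By the first bound there is $M=C\jb z^\delta\geq1$ that dominates
$\jb x^\delta$, $|u|$, $|v|$, $|\nabla\varphi|$, $|\sA\Phi|$ and the left side of
\eqref{v} on $[0,T]\times B_3(z)$. For a large constant $\Lambda$, put
\[
L:=\Lambda M^p,\qquad r_0:=\frac{4M}L\leq\frac4\Lambda,\qquad
\omega(r):=Lr\Big(1-\frac3{10}\Big(\frac r{r_0}\Big)^{2/3}\Big).
\]
On $(0,r_0]$ we have $L/2\leq\omega'\leq L$ and
$\omega''=-\frac L3r_0^{-2/3}r^{-1/3}$. In particular $\omega(r_0)\geq2M$. Let
$Z:=\Phi(t,x)-\Phi(t,y)$ and
\[
\Psi(t,x,y):=v(t,x)-v(t,y)-\omega(|Z|)-2M|\Phi(t,x)-z|^2 .
\]
We claim that, for $\Lambda$ large independently of $z$, $\Psi\leq0$ on the compact
set where $|\Phi(t,x)-z|\leq1$ and $|Z|\leq r_0$. The claim proves the theorem.
Indeed, given $(t,x)$, take $z=\Phi(t,x)$ and let $y\to x$. Then \eqref{Z4} gives
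$|\nabla v(t,x)|\leq\frac54L\lesssim\jb x^{p\delta}$.

On this compact set $x,y\in B_3(z)$ and $|x-y|\leq\frac43r_0\leq1$. We have
$\Psi\leq0$ whenever $t=0$, or $Z=0$, or $|Z|=r_0$, or $|\Phi(t,x)-z|=1$. So if the
claim fails, $\Psi$ has a local maximum at a point $(t_0,x_0,y_0)$ with $t_0>0$
and $r:=|Z|\in(0,r_0)$. At this point let $e:=Z/r$, and let $\sigma,\sigma'$ be the
Jacobian matrices of $\Phi(t_0,\cdot)$ at $x_0,y_0$. By \eqref{Z2} and \eqref{Z4},
\begin{equation}\label{sig}
|\sigma-\sigma'|\leq\tfrac13r^{1/3}.
\end{equation}

\emph{First derivatives.} Since $\nabla_x\Psi=\nabla_y\Psi=0$ at the maximum,
\[
\nabla v(t_0,x_0)=\sigma^{\top}\big(\omega'(r)e+4M(\Phi(t_0,x_0)-z)\big),\qquad
\nabla v(t_0,y_0)=\sigma'^{\top}\omega'(r)e .
\]
So $P(t):=\nabla u(t,x_0)$ and $Q(t):=\nabla u(t,y_0)$ satisfy
\begin{equation}\label{PQ}
|P(t_0)|+|Q(t_0)|\lesssim L,\qquad|P(t_0)-Q(t_0)|\lesssim Lr_0^{1/3}+M .
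\end{equation}

\emph{Second derivatives.} Choose an orthonormal basis $e_1,\dots,e_d$ such that
$\sigma'e_1$ is a positive multiple of $e$. Let
\[
D_1:=e_1\cdot(\nabla_x-\nabla_y),\qquad
D_k:=e_k\cdot(\nabla_x+\nabla_y)\quad(k\geq2),
\]
and $\widehat\sA:=\p_t-\sum_kD_k^2-b(t,x)\cdot\nabla_x-b(t,y)\cdot\nabla_y$. On
functions of $(t,x)$ alone, or of $(t,y)$ alone, $\widehat\sA$ acts as $\sA$. At
the maximum,
\[
D_1Z=2|\sigma'e_1|\,e+(\sigma-\sigma')e_1,\qquad
D_kZ=(\sigma-\sigma')e_k\quad(k\geq2).
\]
By \eqref{sig}, $e\cdot D_1Z\geq\frac32-\frac13\geq1$, and the part of each $D_kZ$
orthogonal to $e$ has length at most $\frac13r^{1/3}$. The Hessian of
$q:=\omega(|\cdot|)$ at $Z$ has eigenvalue $\omega''(r)<0$ along $e$, and
$\omega'(r)/r$ on $e^\perp$. So the continuous function
$S(t):=\sum_k\nabla^2q(Z)[D_kZ,D_kZ](t,x_0,y_0)$ satisfies, for large $\Lambda$,
\begin{equation}\label{S}
S(t_0)\leq-Lr^{-1/3}\Big(\frac13r_0^{-2/3}-\frac d9\Big)
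\leq-\frac L{4r_0}=-\frac{L^2}{16M}.
\end{equation}

\emph{Conclusion.} By the chain rule,
\begin{align*}
\widehat\sA\Psi={}&\sA v(t,x)-\sA v(t,y)
-\nabla q(Z)\cdot\big(\sA\Phi(t,x)-\sA\Phi(t,y)\big)\\
&+\sum_k\nabla^2q(Z)[D_kZ,D_kZ]-2M\,\sA\big[|\Phi-z|^2\big](t,x).
\end{align*}
The term with $\nabla q$ is $O(LM)$, and the last term is $O(M^2)$ by
\eqref{chain}. We bound the first difference by \eqref{v}, \eqref{H2} and
\eqref{H3}. For $t$ near $t_0$ this gives
\begin{multline*}
\widehat\sA\Psi(t,x_0,y_0)\leq S(t)+CLM+C(M+|P|+|Q|)(M+|P-Q|)\\
+C|Q|^\zeta+Cr_0^\beta(M^2+|Q|^2).
\end{multline*}
The right side is continuous in $t$. Lemma~\ref{MP}, \eqref{PQ}, \eqref{S} and
$\beta\leq\frac13$ yield
\[
L^2/M\lesssim LM+L^\zeta+L^2r_0^\beta .
\]
Since $p\geq2$, $p(2-\zeta)\geq1$ and $p\beta\geq1+\beta$, it follows that
\[
1\lesssim M^2L^{-1}+ML^{\zeta-2}+M^{1+\beta}L^{-\beta}
\leq\Lambda^{-1}+\Lambda^{\zeta-2}+\Lambda^{-\beta}.
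\]
This is false for large $\Lambda$, which proves the claim.
\end{proof}

\section{HJB equations with distribution-valued coefficients}

Let $(b_n,f_n)$ be as in \eqref{app}. The constants below do not depend on $n$.
They may depend on $\eps$, which is fixed in each subsection.

\subsection{Proof of Theorem~\ref{main}: existence}\label{sec:ex}

We may assume $\gamma\leq\frac53$.

\emph{Step 1: approximation.} By cutting off and mollifying, choose
$\varphi_n\in C_c^\infty$ bounded in $\bC^\gamma(\rho_\delta)$ and converging
locally uniformly to $\varphi$. Let $\pi_n$ denote the nearest-point projection
onto $B_n(0)$, in $\R$ or $\R^d$, and set
\[
H_n(t,x,u,Q):=\int H\big(t,\pi_n(x-y),\pi_nu,\pi_nQ\big)\varrho_n(y)\dif y .
\]
The map $\pi_n$ is $1$-Lipschitz and does not increase norms, so $H_n$ satisfies
\textbf{(H)} uniformly in $n$. Each $H_n$ is also bounded, and globally Lipschitz
in $(x,u,Q)$. Picard iteration in $C([0,T];C^1_b)$ therefore gives a bounded
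solution $u_n$ of \eqref{HJB} with data $(b_n,f_n,H_n,\varphi_n)$. It is classical
by \eqref{Sch}. Theorem~\ref{apriori} gives
\begin{equation}\label{un}
|u_n|\lesssim\jb x^\delta,\qquad|\nabla u_n|\lesssim\jb x^{p\delta}.
\end{equation}
So $g_n:=H_n(t,x,u_n,\nabla u_n)$ is bounded in $\mL^\infty_T(\rho_\nu)$, where
$\nu:=2p\delta$.

\emph{Step 2: passage to the limit.} Fix $\gamma'\in(1+\alpha,\gamma)$. Fix $\eps$
so small that Theorem~\ref{lin} applies to $\bb$ and all $\bb_n$, both for
$(\nu,\gamma)$ and for $(\nu+1,\gamma')$. With $u_n^\sharp$ defined by \eqref{ans},
the pair $(u_n,u_n^\sharp)$ solves \eqref{fp} for $\bb_n$ and
\[
w_n:=P_\cdot\varphi_n+\sJ\big(g_n+\lambda(u_n-P_\cdot\varphi_n)\big).
\]
By \eqref{un}, \eqref{Sch} and \eqref{J1}, the $w_n$ are bounded in
$\mS^\gamma_T(\rho_\nu)$. By the Arzel\`a--Ascoli theorem and interpolation, a
subsequence converges in $\mS^{\gamma'}_T(\rho_{\nu+1})$ to some
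$w\in\mS^\gamma_T(\rho_\nu)$. Let $(u,u^\sharp)$ be the pair that
Theorem~\ref{lin} assigns to $(\bb,w)$ for $(\nu,\gamma)$. By the continuity
statement for $(\nu+1,\gamma')$, we have $u_n\to u$ in $\mS^{4/3}_T(\rho_{\nu+1})$.
In particular $u(0)=\varphi$, and $u$ satisfies \eqref{un}.

Put $g:=H(t,x,u,\nabla u)$. By \eqref{H2}, $g_n-g*\varrho_n\to0$ locally
uniformly, so $g_n\to g$ as distributions. Letting $n\to\infty$ in
$(\sL+\lambda)w_n=g_n+\lambda u_n$ gives $(\sL+\lambda)w=g+\lambda u$. Applying
$\sL+\lambda$ to \eqref{fp}, we see that $(u,u^\sharp)$ is a paracontrolled
solution of \eqref{HJB}.

\emph{Step 3: regularity.} Let $\nu':=\nu+\delta/4$. Since $\frac13+a<\frac12$,
estimates \eqref{F} and \eqref{G} give
\[
b\cdot\nabla u+f\in L^\infty_T\bC^{-\alpha}(\rho_{\nu'}),\qquad
b\circ\nabla u\in L^\infty_T\bC^{1-2\alpha}(\rho_{\nu'}).
\]
As $g\in\mL^\infty_T(\rho_\nu)$ and $\gamma>2-\alpha$, \eqref{Sch} yields
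$u\in\mS^{2-\alpha}_T(\rho_{\nu'})$. By \eqref{P2} and \eqref{R} with $s=1-\alpha$,
the right side of \eqref{sharp} then lies in
$L^\infty_T\bC^{1-2\alpha}(\rho_{\nu'+\kappa})$. Hence
$u^\sharp-P_\cdot\varphi\in\mS^{3-2\alpha}_T(\rho_{\nu'+\kappa})$, and
$\nu'+\kappa<\nu+\delta=\eta_0$.

Finally, $u\in\mL^\infty_T(\rho_\delta)$ implies
$\nabla u\in L^\infty_T\bC^{-1}(\rho_\delta)$. By \eqref{P2},
$\nabla u\Prec\sI b\in L^\infty_T\bC^{1-\alpha}(\rho_{\delta+\kappa})$. So
\eqref{ans} gives $u^\sharp\in\mL^\infty_T(\rho_{\delta+\kappa})$.\qed

\subsection{Proof of Theorem~\ref{main}: uniqueness}\label{sec:un}

Let $(u,u^\sharp)$ and $(\bar u,\bar u^\sharp)$ be two solutions with the stated
growth, where we may assume $\delta\leq\eta<1$. Their difference $(U,U^\sharp)$ is
admissible and satisfies \eqref{ans} with $f=0$. By \eqref{H2},
\begin{equation}\label{U}
\sL U=b\cdot\nabla U+g,\qquad U(0)=0,\qquad
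|g|\lesssim\jb x^\eta(|U|+|\nabla U|).
\end{equation}

\emph{Step 1: approximation by classical functions.} Choose $\nu\geq0$ and
$\gamma\in(1+\alpha,\frac53]$ such that $U\in\mS^{4/3}_T(\rho_\nu)$,
$U^\sharp\in L^\infty_T\bC^\gamma(\rho_\nu)$ and
$g,\lambda U\in\mL^\infty_T(\rho_\nu)$. Then fix $\eps$ as in Theorem~\ref{lin}.
The pair $(U,U^\sharp)$ is the solution of \eqref{fp} for $(b,0)$ and
$w:=\sJ(g+\lambda U)$. Let $U_n$ be the solution for $(b_n,0)$ and
$w_n:=\sJ(g*\varrho_n+\lambda U)$.

Since $\|g*\varrho_n-g\|_{-1/4,\rho_\nu}\to0$, estimate \eqref{J2} gives $w_n\to w$
in $\mS^{5/3}_T(\rho_\nu)$. By Theorem~\ref{lin}, $U_n\to U$ in
$\mS^{4/3}_T(\rho_\nu)$. With $\sA_n:=\sL-b_n\cdot\nabla$ we have
\[
\sA_nU_n=g*\varrho_n+\lambda(U-U_n),\qquad U_n(0)=0,
\]
so $U_n$ is classical. By \eqref{U} and the H\"older continuity of $U$ and
$\nabla U$, there are $C_2>0$ and $\tau_n\to0$ such that
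\begin{equation}\label{Un}
|\sA_nU_n|\leq C_2\jb x^\eta(|U_n|+|\nabla U_n|)+\tau_n\jb x^{\nu+1}.
\end{equation}

\emph{Step 2: comparison.} Let $\Phi_n$ be the map of Corollary~\ref{Zv} for
$(b_n,f_n)$, and put $\psi_n:=\exp(Nt+(1+t)\jb{\Phi_n})$. By \eqref{chain},
\eqref{Z1}, \eqref{Z3} and \eqref{Z4}, with $C$ independent of $N\geq0$,
\[
|\nabla\psi_n|\leq C\psi_n,\qquad
\sA_n\psi_n\geq\big(N+\tfrac34\jb x-C\jb x^\delta\big)\psi_n .
\]
Since $\delta\leq\eta<1$, we can fix $N$ so that
\begin{equation}\label{psi}
\sA_n\psi_n\geq\psi_n+C_2\jb x^\eta(\psi_n+|\nabla\psi_n|).
\end{equation}
Let $m_n:=\sup U_n/\psi_n$ and suppose $m_n>0$. As $U_n$ grows polynomially and
$U_n(0)=0$, the supremum is attained at a point $(t_0,x_0)$ with $t_0>0$. There
$U_n-m_n\psi_n$ has the maximum value $0$, so $U_n=m_n\psi_n$ and
$\nabla U_n=m_n\nabla\psi_n$. Lemma~\ref{MP}, \eqref{Un} and \eqref{psi} give
$m_n\psi_n(t_0,x_0)\leq\tau_n\jb{x_0}^{\nu+1}$, and hence $m_n\lesssim\tau_n$.

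Thus $U_n\leq C\tau_n\psi_n$ in all cases. By \eqref{Z4} the $\psi_n$ are locally
bounded uniformly in $n$, so $U\leq0$. By symmetry $U=0$, and then $U^\sharp=0$ by
\eqref{ans}.\qed

\subsection{Proof of Corollary~\ref{cor}}

Here $\delta=(6/a+2)\kappa$ and $\kappa^{1/4}<a<\frac16$. So
\[
\frac{6\kappa}{2-3\alpha}<\delta<6\kappa^{3/4}+2\kappa<\frac{\kappa^{1/4}}5 .
\]
Thus \eqref{delta} holds, and $\eta>12\delta$ in both cases. Also
$\varphi\in\bC^\gamma(\rho_\delta)$, since $\gamma-1-\alpha<1$.

In case (i), \eqref{H3} holds with $\beta=\frac13$, and
$2p+1=9\vee\frac{4-\zeta}{2-\zeta}\leq12\vee\frac{2\zeta}{2-\zeta}$. In case (ii),
\eqref{H3} holds with $\zeta=0$ and exponent $\beta\wedge\frac13$, and
$2p+1=9\vee(3+\frac2\beta)\leq12\vee(8+\frac4\beta)$. In both cases $\eta_0<\eta$,
and the corollary follows from Theorem~\ref{main}.\qed

\end{document}
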